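\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bM}{\mathbf M}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
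\newcommand{\Sing}{\operatorname{Sing}_b^1}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[One-sided boundary singularities without a center manifold]{Rectifiability of one-sided boundary singularities of area minimizing currents without a center manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be an area minimizing integral $m$-current in a $C^{3,\kappa}$ submanifold of $\R^{m+n}$, whose boundary is a $C^{3,\kappa}$ submanifold taken with multiplicity $Q$. Fleschler and Resende proved that the singular boundary points of density $Q/2$ form an $\cH^{m-3}$-rectifiable set, which is countable if $m=3$ and empty if $m=2$. We give a shorter proof under the same hypotheses. Like the original, it starts from Fleschler's theorem on uniqueness of tangent cones. It uses no center manifold, no normal approximation, no distinction between frequency regimes and no spatial variation of the frequency. At each scale the current is compared directly with one classical minimal surface.
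\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By Allard's theorem \cite{AllB}, an area minimizing current whose boundary has multiplicity one is regular at every boundary point of density $1/2$. If the boundary has multiplicity $Q$, the least possible density is $Q/2$, and points of that density can be singular. Fleschler and Resende \cite{FR} found the sharp replacement for Allard's theorem: these singular points form an $\cH^{m-3}$-rectifiable set. This article proves their theorem by a more direct route.

\subsection{Historical overview}
In codimension one there are no boundary singularities, by Hardt and Simon \cite{HS} for $Q=1$ and White \cite{Wh} for general $Q$. In higher codimension, the interior theory of Almgren \cite{Alm} and De Lellis and Spadaro \cite{DS1,DS3,DS4,DS5} was brought to the boundary in \cite{DDHM} for $Q=1$. De Lellis, Nardulli and Steinbr\"uchel \cite{DNS} showed that points of density $Q/2$ are regular when $m=2$. Fleschler proved uniqueness of the tangent cone at such points in every dimension \cite{Fl}, and constructed a singular example with $m=3$ \cite{FlEx}.

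The proof in \cite{FR} combines the boundary center manifolds and normal approximations of \cite{DDHM,DNS} with the rectifiability scheme of De Lellis and Skorobogatova \cite{DSk}, which descends from \cite{NV,DMSV}. We know of no other proof.

Several earlier ideas enter our argument. Krummel and Wickramasekera \cite{KW} defined a frequency function directly on a current, relative to a plane. Brena and Decio \cite{BD} proved unique continuation relative to a given minimal surface. Brena, De Lellis and Franceschini \cite{BDF} approximated stationary varifolds by successive minimal surfaces, each corrected by a Jacobi field. The closest work to ours in method is \cite{OAI}, on interior regularity of stationary varifolds. There, minimal graphs are fitted at successive scales until a height bound fails, and are then glued into a single center. The Euclidean case of Lemma \ref{L:point}(c) also appears there.

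\subsection{Description of the new proof}
Three observations account for the simplification.
\begin{enumerate}[\upshape (1)]
\item The fitted minimal surfaces never have to be glued. The frequency of $T$ relative to each of them is almost monotone, and passing from one to the next changes it by a summable amount.
\item An estimate that gains a power of the height may lose any fixed power of the frequency. A halving argument finds a first scale at which the frequency is tiny compared with the inverse height, and this persists at all smaller scales. Crude estimates on a uniform grid then replace the Whitney decomposition.
\item The frequencies at two different points need not be compared. Their difference is treated as one more variable of a quadratic form.
\end{enumerate}

\subsection{Definition of one-sided regular points and main result}

\begin{assumption}\label{A:general}
Let $m,n\ge2$, $\bar n\ge 1$, $Q\ge1$ and $\kappa\in(0,1]$. Let $\Sigma\subset\R^{m+n}$ be a $C^{3,\kappa}$ submanifold of dimension $m+\bar n$, and $\Gamma\subset\Sigma$ an oriented $C^{3,\kappa}$ submanifold of dimension $m-1$. In an open ball, $T$ is an integral $m$-current supported in $\Sigma$ with $\partial T=Q\cur\Gamma$, and $\bM(T)\le\bM(T+\partial R)$ for every integral $(m+1)$-current $R$ compactly supported in the part of $\Sigma$ inside the ball.
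\end{assumption}

\begin{definition}
A point $p\in\Gamma$ is \emph{one-sided} if $\Theta(T,p)=Q/2$. It is then \emph{regular} if, near $p$, $T=\sum_j k_j\cur{\Lambda_j}$, where the $k_j$ are positive integers with sum $Q$ and the $\Lambda_j$ are embedded submanifolds with boundary $\Gamma$, which meet only in $\Gamma$ and have distinct tangent half-planes at each point of $\Gamma$. The set of one-sided points that are not regular is $\Sing(T)$.
\end{definition}

\begin{mainthm}[Fleschler--Resende]\label{T:main}
Under Assumption \ref{A:general}, the set $\Sing(T)$ is $\cH^{m-3}$-rectifiable if $m\ge 4$, countable if $m=3$, and empty if $m=2$.
\end{mainthm}

Rectifiable means covered, up to a null set, by countably many Lipschitz images of $\R^{m-3}$. The consequences of Theorem \ref{T:main} drawn in \cite{FR} are not reproved here.

\section{Preliminaries}

\subsection{Basic definitions and notation}
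We follow \cite{Sim} for currents and \cite{DS1} for $Q$-valued functions. Balls in $\R^{m+n}$ and $\R^m$ are denoted by $\bB_r$ and $B_r$. We write $x=(x',x_m)$ and $\R^m_+=\{x_m\ge0\}$, and we assume $\kappa<1$, as we may. Integrals with no measure indicated are taken with respect to $\|T\|$. Constants $C$ depend only on $m,n,Q,\kappa$.

For an $m$-plane $S\subset T_z\Sigma$, let $\vec H_S$ be the trace over $S$ of the second fundamental form $A_\Sigma$, and put $\cD_SX=\dv_SX+\vec H_S\cdot X$. The component of $X$ normal to $\Sigma$ does not contribute to $\cD_SX$. Minimality therefore gives
\begin{equation}\label{E:var}
\int\cD_TX=0\qquad\text{for every $X\in C^1_c$ tangent to $\Gamma$ along $\Gamma$.}
\end{equation}
The interior and boundary monotonicity formulas follow, and with them the bound $\|T\|(\bB_d(z))\le Cd^m$ for small balls near any one-sided point.

\subsection{Results used in the proof}
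Apart from textbook facts on currents and on elliptic systems close to the Laplacian, we use the five results below. We do not use Almgren's interior regularity theorem, or any result proved in \cite{FR,DNS,DDHM,DSk}. The first result is also the starting point of \cite{FR}. It gives no information on the size of the singular set.

\begin{theorem}[Tangent cones, \cite{Fl}]\label{T:cones}
Under Assumption \ref{A:general}, $\Theta(T,p)\ge Q/2$ on $\Gamma$. If $p$ is one-sided, there are distinct half-planes $H_1,\dots,H_J$ bounded by $T_p\Gamma$, and positive integers $Q_i$ with sum $Q$, such that:
\begin{enumerate}[\upshape (i)]
\item the dilation $T_{p,r}$ of $T$ about $p$ by $1/r$ is at flat distance $O(r^\alpha)$ from $\sum_iQ_i\cur{H_i}$ in $\bB_1$, for some $\alpha>0$;
\item near $p$, $T=\sum_iT_i$, where $T_i$ is area minimizing, has boundary $Q_i\cur\Gamma$ and has tangent cone $Q_i\cur{H_i}$ at $p$, and the supports of the $T_i$ meet only in $\Gamma$.
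\end{enumerate}
\end{theorem}

We call $p$ \emph{flat} if it is one-sided and $J=1$.

\begin{remark}\label{R:height}
After decreasing $\alpha$, (i) implies that $\spt T_{p,r}\cap\bB_{1/2}$ lies within distance $r^\alpha$ of the cone for small $r$. Indeed, let a point of the support be at distance $d\gg r$ from the cone. Slicing the flat decomposition shows that the part of $T_{p,r}$ in some ball of radius between $d/4$ and $d/2$ about that point is homologous to a current of mass $O(r^\alpha/d)$, which we may project to the dilated $\Sigma$. Minimality and monotonicity give $d^{m+1}=O(r^\alpha)$.
\end{remark}

\begin{theorem}[Interior strong approximation, \cite{DS3}]\label{T:strong}
There are $\varepsilon_1>0$ and $\gamma_1\in(0,\frac12)$ with the following property. Let $\bC$ be a cylinder of radius $4d$ over an $m$-plane $\pi$ tangent to $\Sigma$. Let $S$ be area minimizing in $\Sigma\cap\bC$, have no boundary in $\bC$, and project onto the base with multiplicity $Q$. Suppose
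\[E:=d^{-m}\int_{\bC}|\vec S-\vec\pi|^2\,d\|S\|+d^2\|A_\Sigma\|_\infty^2\le\varepsilon_1.\]
Then, in the concentric cylinder $\bC'$ of radius $d$ and outside a set of $\|S\|$-measure at most $CE^{1+\gamma_1}d^m$, $S$ is the graph of a $Q$-valued map with Lipschitz constant at most $CE^{\gamma_1}$. In particular, $\int_{\bC'}|\vec S-\vec\pi|^3\,d\|S\|\le CE^{1+\gamma_1}d^m$.
\end{theorem}

For a current $S$ in $\R^m\times\R^{\bar n}$, with coordinates $(x,v)$, define the excess
\[\be_S(B)=\int_{B\times\R^{\bar n}}\big(1-dx(\vec S)\big)\,d\|S\|.\]
A compactly supported integral current $S$ is \emph{$\Omega$-minimal} if $\bM(S)\le\bM(S+\partial R)+\Omega\bM(R)$ for all compactly supported integral $R$.

\begin{theorem}[Interior harmonic approximation, {\cite[Theorem 3.1]{DSS}}]\label{T:harm}
Let $\lambda_k\to0$ and $\Omega_k=o(\lambda_k)$. Let $S_k$ be $\Omega_k$-minimal and supported in $\{|v|\le C\lambda_k\}$. Assume that over a ball $B$ it has no boundary, projects with multiplicity $Q$, and satisfies $\be_{S_k}(B)\le C\lambda_k^2$. Then there is a $Q$-valued Dir-minimizer $w=\sum_i\cur{w_i}$ on $\frac12B$ such that, along a subsequence,
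\[S_k\big(\psi(x,v/\lambda_k)\,dx\big)\to\int\sum_i\psi(x,w_i(x))\,dx\qquad\text{for all }\psi\in C_c(\tfrac12B\times\R^{\bar n}).\]
\end{theorem}

This is the cited theorem combined with the compactness of Dir-minimizers \cite{DS1}. Its hypothesis that $\Omega_k^2$ be small compared with the excess can fail only if the excess is $o(\lambda_k^2)$. In that case the Lipschitz approximations have energy $o(\lambda_k^2)$, and $w$ is constant.

\begin{theorem}[Interior regularity of Dir-minimizers, \cite{Alm,DS1}]\label{T:dir}
A $Q$-valued Dir-minimizer is continuous. Outside a relatively closed singular set of dimension at most $m-2$, it is locally a sum of $Q$ harmonic functions, any two of which are either identical or nowhere equal.
\end{theorem}

For a measure $\nu$ and an integer $d\geq1$, let $\beta_\nu(p,r)^2=\inf_Lr^{-d-2}\int_{\bB_r(p)}\dist(q,L)^2\,d\nu(q)$, where $L$ ranges over affine $d$-planes.

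\begin{theorem}[Rectifiability criteria]\label{T:rect}
{\upshape (i) \cite{AT}} If $\cH^d(F)<\infty$, $F$ is Borel, $\nu$ is the restriction of $\cH^d$ to $F$, and $\int_0^1\beta_\nu(p,r)^2\,dr/r<\infty$ for $\nu$-a.e.\ $p$, then $F$ is $\cH^d$-rectifiable.

{\upshape (ii) \cite{DF}} A Borel set is $\cH^d$-rectifiable if all its closed subsets of finite $\cH^d$ measure are.
\end{theorem}

\subsection{Outline of the proof}
Section \ref{S:red} reduces the theorem to flat points. Section \ref{S:ref} estimates the height and tilt of $T$ over a minimal surface with boundary $\Gamma$, and corrects that surface so that it matches the average of the sheets. Section \ref{S:freq} proves almost monotonicity of the frequency and propagates it to all small scales. Section \ref{S:rect} derives an inequality between pairs of singular points, from which the theorem follows.

\section{Reduction of the main theorem to one-sided flat singular points}\label{S:red}

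\begin{proposition}\label{P:flat}
The conclusion of Theorem \ref{T:main} holds for the set of flat points in $\Sing(T)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:main}]
We use induction on $Q$. If $Q=1$, all one-sided points are flat. In general, let $p$ be one-sided and not flat, and write $T=\sum_iT_i$ near $p$ as in Theorem \ref{T:cones}(ii). Each $Q_i$ is less than $Q$. Densities add, so a nearby one-sided point $q$ of $T$ is one-sided for every $T_i$. By Corollary \ref{C:wedge}(i) below, applied to $T_i$ at $p$, the half-planes in the tangent cone of $T_i$ at $q$ tend to $H_i$ as $q\to p$. They are therefore distinct for distinct $i$. Hence $\Sing(T)\subset\bigcup_i\Sing(T_i)$ in a neighborhood of $p$. Countably many such neighborhoods cover the non-flat points, and Proposition \ref{P:flat} handles the rest.
\end{proof}

The remainder of the article proves Proposition \ref{P:flat}. It suffices to do so in a neighborhood of a fixed flat point $o$.

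\section{Reference surfaces at one-sided flat points}\label{S:ref}

\subsection{Coordinates and pointwise identities}
Fix a small constant $\eta_0=\eta_0(m,n,Q,\kappa)$. We dilate about $o$ and modify $\Sigma$ and $\Gamma$ far from $o$. Then there is a $C^{3,\kappa}$ parametrization $\Xi:\R^m\times\R^{\bar n}\to\Sigma$ with $\Xi(0)=o$, whose differential is $\eta_0$-close in $C^{2,\kappa}$ to a linear isometry. In the resulting coordinates $(x,y)$ on $\Sigma$, we arrange that $\Gamma=\{x_m=0,\ y=0\}$ and that the tangent cone at $o$ is $Q\cur{\R^m_+\times\{0\}}$.

Let $\bq$ be the nearest point projection to $\Gamma$. Given a center $p\in\Gamma$, define
\[\rho(z)^2=|\bq(z)-p|^2+|z-\bq(z)|^2,\qquad f=\rho^2/2.\]
Then $f\in C^2$ and $D^2f=\Id+O(|z-p|)$, and $Df$ is tangent to $\Gamma$ along $\Gamma$.

\begin{definition}
A map $\varphi\in C^3(\R^m,\R^{\bar n})$ vanishing on $\{x_m=0\}$ is \emph{admissible at radius $r$} if $\|D\varphi\|_\infty\le\eta_0$ and
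\[\eta=\eta(\varphi,r):=r+r\|D^2\varphi\|_\infty+r^2\|D^3\varphi\|_\infty\le\eta_0.\]
We write $M=\{y=\varphi(x)\}$, $M^+=M\cap\{x_m\ge0\}$, $v=y-\varphi(x)$, and
\[U_r=\{x\in\R^m_+:\rho(\Xi(x,\varphi(x)))<r\},\qquad\bC_r=\{z\in\Sigma:x(z)\in U_r\}.\]
We call $\varphi$ a \emph{reference surface at radius $r$} if, in addition, $M$ is minimal in $\Sigma$ over $U_r$.
\end{definition}

When we work at radius $r$, we move $p$ to the origin and dilate by $1/r$, both in $\R^{m+n}$ and in the chart. \emph{Norms at radius $r$ are always computed after this rescaling.} The second fundamental forms of $\Sigma$, $\Gamma$ and $M$, and their first derivatives, are then $O(\eta)$.

Let $\bp$ be the nearest point projection to $M$, and put
\[u(z)=z-\bp(z),\qquad\omega=\bp^*\mathrm{vol}_M.\]
On $\Sigma$, $|u|$ and $|v|$ agree up to a factor $2$. Objects on $M$ are evaluated at $\bp(z)$. Let $P$ be the projection onto $TM$, $A$ the second fundamental form of $M$ in $\R^{m+n}$, $\vec H$ its trace, and $A_u$ the shape operator. Then $D\bp=(\Id-A_u)^{-1}P$. For an oriented $m$-plane $S\subset T_z\Sigma$ with projection $P_S$, put
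\[\tau=|\vec S-\vec M|,\qquad\sigma^2=\tr(P_SP^\perp),\qquad Z=P^\perp P_SP.\]
One should think of $Ze$ as the derivative of $u$ in the direction $e$. The map $\Pi=P-PP_SP$ is nonnegative, with $\tr\Pi=\sigma^2$ and $\Pi-\Pi^2=Z^TZ$. Also $|Z|\le\sigma\le C\tau$, and both $\sigma^2$ and $|Z|^2$ equal $\tau^2+O(\tau^3)$.

\begin{lemma}\label{L:point}
Let $z\in\Sigma$ with $|u|\le1$, and suppose that $M$ is minimal in $\Sigma$ near $\bp(z)$. Then:
\begin{enumerate}[\upshape (a)]
\item $\cD_Su=\sigma^2+O(\eta|u|\sigma^2+\eta|u|^2)$. Without minimality, the same holds with an additional error $O(\eta|u|)$.
\item $1-\omega(\vec S)=\tau^2/2+O(\eta|u|^2)$.
\item If $V$ is a $C^1$ tangent field on $M$ and $X=V-A_uV$, then
\begin{align*}
\cD_SX-\omega(\vec S)\dv_MV={}&\tfrac12\tau^2\dv_MV-\tr(Z^TZ\,\nabla V)\\
&+O\big(|\nabla V|(\tau^3+|u|\tau^2+\eta|u|^2)+\eta|V|(\tau^2+|u|^2)\big).
\end{align*}
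\end{enumerate}
\end{lemma}

\begin{proof}
Both $z$ and $\bp(z)$ lie in $\Sigma$, so the component of $u$ normal to $\Sigma$ at either point is $O(\eta|u|^2)$. Thus $\vec H_S\cdot u=O(\eta|u|^2)$. By minimality, $\vec H$ is normal to $\Sigma$, so $\vec H\cdot u=O(\eta|u|^2)$ as well. Now (a) follows from $Du=P^\perp-A_uP+O(\eta|u|^2)$, and (b) from $\omega(\vec S)=(1-\tau^2/2)/\det(\Id-A_u)$.

For (c), let $e$ run through an orthonormal basis of $S$, and put $a=D\bp(e)$ and $b=P^\perp e$. Then $Pe=a-A_ua$ and
\[D_eX=(\Id-A_u)\nabla_aV-(\nabla_aA)_uV-A_bV+A(a,V)-A(a,A_uV).\]
Pair this with $e$ and sum. The first term gives $\dv_MV-\tr(\Pi\nabla V)+O(|\nabla V||u|\tau^2)$. The third and fourth combine to $\langle b,A(A_ua,V)\rangle$, so the last three terms give $O(\eta|V||u|\tau)$. By the Codazzi equation, the second gives $-u\cdot D_V\vec H+O(\eta|V||u|(\tau^2+|u|))$.

Let $u^\top$ be the part of $u$ tangent to $\Sigma$ at $\bp(z)$. Since $\vec H$ is normal to $\Sigma$,
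\[-u\cdot D_V\vec H=\vec H\cdot A_\Sigma(u^\top,V)+O(\eta|V||u|^2).\]
The part of $X$ normal to $\Sigma$ at $z$ is $-A_\Sigma(u^\top,V)+O(\eta|V||u|^2)$, and $\vec H_S=\vec H+O(\eta(|u|+\tau))$. So $\vec H_S\cdot X$ cancels the linear term, up to $O(\eta|V||u|(|u|+\tau))$. We conclude using (b) and $\Pi=Z^TZ+O(\tau^4)$.
\end{proof}

\subsection{Height estimates}

\begin{lemma}[Barrier]\label{L:barrier}
Let $\varphi$ be admissible at radius $1$, and let $B=\{|x'-x_0'|\le d,\ |x_m|\le d\}$ with $d\le1$. Suppose that $|u|\le\beta d$ and $x_m\ge-\beta d$ on the part of $\spt T$ over $B$, where $\beta>0$ is smaller than a constant. Suppose also that either $\eta\le\beta$, or $M$ is minimal near $\bp(z)$ for each $z\notin\Gamma$ in that part. Then $|v|\le C\beta x_m$ at all its points with $x'=x_0'$.
\end{lemma}

\begin{proof}
Rescale so that $d=1$. For $0<\varepsilon<\beta$ and a large constant $C_1$, put
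\[\psi=|x'-x_0'|^2+m(2x_m-x_m^2),\qquad w=\sqrt{|u|^2+\varepsilon^2},\qquad F=w-\varepsilon-C_1\beta\psi,\]
with $\psi$ extended off $\Sigma$. The Euclidean Laplacian of $\psi$ in $x$ is $-2$, so $\cD_S(D\psi)\le-1+C\sigma^2$. We have $Dw=u/w$ and $|P_SDw|\le\sigma$. Lemma \ref{L:point}(a) gives, in either case,
\begin{align*}
\cD_S(DF)&\ge\frac{\sigma^2-|P_SDw|^2}{w}-\sigma^2+\frac{C_1\beta}2
\ \ge\ \frac{C_1\beta}2-|P_SDw|^2\ \ge\ \frac{C_1\beta}4-2|P_SDF|^2.
\end{align*}
Here we used $w\le1$ and $|P_SDw|^2\le2|P_SDF|^2+C(C_1\beta)^2$.

On $\spt T$ we have $F\le1$, with $F<0$ over $\partial B$ and $F\le0$ on $\Gamma$. So we may use $X=F_+^2DF$ in \eqref{E:var}. Since $\cD_SX\ge C_1\beta F_+^2/4$, we obtain $F\le0$ on $\spt T$. Let $\varepsilon\to0$ and set $x'=x_0'$.
\end{proof}

\begin{corollary}\label{C:wedge}
\begin{enumerate}[\upshape (i)]
\item For every $\theta>0$, $\spt T\subset\{|y|\le\theta x_m\}$ near $o$.
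\item At each flat point $p$ near $o$, the tangent half-plane is the graph of a linear map $\ell_p(x)=x_ma_p$ with $|a_p|\le\eta_0/10$. For some $\alpha>0$ and all small $r$, we have $|y-\ell_p(x)|\le r^\alpha x_m$ on $\spt T\cap\bB_{2r}(p)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemma \ref{L:barrier} at a radius comparable to $r$, with $\beta=Cr^\alpha$ as provided by Remark \ref{R:height}. Taking $\varphi=0$ at $o$ gives (i), and hence the bound on $a_p$. Taking $\varphi=\ell_p$ at $p$ gives the rest of (ii), after decreasing $\alpha$.
\end{proof}

From now on we restrict $T$ to a neighborhood of $o$ in which (i) holds with $\theta=\eta_0/10$. By the constancy theorem, $x_\sharp T=Q\cur{\R^m_+}$ near the origin.

\begin{definition}
The \emph{opening} $\lambda(\varphi,r)$ is the least $\lambda$ such that $|v|\le\lambda x_m$ on $\spt T\cap\bC_r$. The \emph{barycenter} of $T$ is the $L^1$ function $\bb$ defined by $Q\int\bb\,\zeta\,dx=T(y\,\zeta(x)\,dx)$ for all test functions $\zeta$.
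\end{definition}

The barycenter depends neither on $\varphi$ nor on $p$. The mass bound gives
\begin{equation}\label{E:bary}
\|\varphi-\bb\|_{L^1(U_1)}\le C\lambda(\varphi,1).
\end{equation}

\begin{assumption}\label{A:ref}
The map $\varphi$ is a reference surface at radius $1$, $0<h\le\frac1{10}$, and $\lambda(\varphi,1)\le\lambda\le h^{C_0}$ with $\lambda>0$. Here $C_0$ is a large constant, chosen after all constants denoted by $C$. Integrals are restricted to $\bC_1$.
\end{assumption}

We write $a\lesssim b$ for $a\le h^{-C}b$. Under Assumption \ref{A:ref}, $\bp$ maps $\spt T\cap\bC_1\setminus\Gamma$ to the interior of $M^+$, and $\bp_\sharp T=Q\cur{M^+}$ away from the edge of $\bC_1$. Displacements of size $\lesssim\lambda$ are much smaller than $h$. Thus the sets $\bC_r$ and $\{\rho\circ\bp<r\}$ are interchangeable on $\spt T$, at the cost of changing $r$ by $h/100$. So are the sets $U_r$ of two surfaces whose openings are $\lesssim\lambda$. We make such changes without comment.

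\begin{lemma}[Height bound]\label{L:height}
Under Assumption \ref{A:ref}, $\lambda(\varphi,1-h)^2\lesssim\int_{\bC_1}|u|^2$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:point}(a), $g=|u|^2/2$ satisfies $\cD_T(Dg)\ge-Cg$. The usual proof of the mean value inequality \cite[\S17]{Sim} uses only multiples of $Dg$ and of $g(z)(z-z_0)$ as test fields, and these vanish on $\Gamma$. It gives $\sup|u|^2\le Ch^{-m}\int_{\bC_1}|u|^2$ on $\spt T\cap\bC_{1-h/2}$. This suffices where $x_m\ge d:=h/100$. Where $x_m<d$, apply Lemma \ref{L:barrier} with $\beta=\sup|u|/d$.
\end{proof}

\subsection{Tilt estimates}
Let $\Phi(x,v)$ be a $C^2$ parametrization of $\Sigma$ that maps $\R^m\times\{0\}$ onto $M$ and $\R^m_+\times\{0\}$ onto $M^+$. We call it a \emph{$\theta$-chart} if, on the unit scale, $|D^2\Phi|\le C\eta$ and $|D\Phi-\iota|\le\theta$ for a linear isometry $\iota$, where $\eta\le\theta\le C\eta_0$. For instance, $\Xi(x,\varphi(x)+v)$ is a $C\eta_0$-chart. We write $\tilde T=\Phi^{-1}_\sharp T$.

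\begin{lemma}\label{L:almost}
Under Assumption \ref{A:ref}, let $\Phi$ be a $\theta$-chart, $B$ a closed ball and $\ell\le1$. Let $\mathcal K=\{x\in B,\ |v|\le\min(\ell,x_m)\}$. Suppose that $\mathcal K$ contains the part of $\spt\tilde T$ over $B$, and that $M$ is minimal near $\bp(\Phi(\mathcal K))$ in $M^+$. If $S-\tilde T$ is an integral cycle supported in $\mathcal K$, then
\[\be_{\tilde T}(B)\le(1+C\theta)\,\be_S(B)+C\eta\ell^2|B|.\]
\end{lemma}

\begin{proof}
Let $\xi$ be a unit simple $m$-vector at a point of $\mathcal K$, and let $\xi_0$ orient $\R^m$. The map $\xi\mapsto\Phi_\sharp\xi/|\Phi_\sharp\xi|$ is $(1+C\theta)$-bi-Lipschitz, and it sends $\xi_0$ to $\vec M+O(\eta|v|)$. Hence
\begin{equation}\label{E:tau}
\tau=(1+O(\theta))|\xi-\xi_0|+O(\eta|v|),
\end{equation}
and Lemma \ref{L:point}(b) gives
\[|\Phi_\sharp\xi|-\omega(\Phi_\sharp\xi)=(1+O(\theta))(1-dx(\xi))+O(\eta|v|^2).\]
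Since $\mathcal K$ is convex and $\omega$ is closed, $\Phi_\sharp S$ is a competitor for $T$ with the same integral of $\omega$. Integrate the last identity over $\tilde T$ and over $S$. The mass of each over $B$ is at most $Q|B|$ plus its excess, and the claim follows.
\end{proof}

Fix $\gamma=\min(\kappa/2,\gamma_1^2/2)$.

\begin{proposition}\label{P:tilt}
Under Assumption \ref{A:ref},
\[\int_{\bC_{1-h}}\tau^2\lesssim\lambda^2\qquad\text{and}\qquad\int_{\bC_{1-h}}\tau^3\lesssim\lambda^{2+\gamma}.\]
\end{proposition}

\begin{proof}
Work in the chart $\Xi(x,\varphi(x)+v)$. Take concentric balls with $B_{2d}\cap\R^m_+\subset U_{1-h/2}$, and suppose $|v|\le\ell\le d$ on $\spt T$ over $B_{2d}$. For $d\le a<b\le2d$, let $\chi$ be a cutoff between $B_a$ and $B_b$. Let $S$ be the image of $\tilde T$ under $(x,v)\mapsto(x,(1-\chi)v)$. This map fixes $\Gamma$, and $S$ has no excess over $B_a$. The map preserves $dx(\xi)$, and it increases the norm of the part of $\xi$ orthogonal to $\xi_0$ by at most $C|v||D\chi|$. Lemma \ref{L:almost} and the mass bound give
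\[\be_{\tilde T}(B_a)\le C\big(\be_{\tilde T}(B_b)-\be_{\tilde T}(B_a)\big)+C\ell^2d^m(b-a)^{-2}.\]
By hole filling \cite[Lemma 6.1]{Giu} and \eqref{E:tau},
\begin{equation}\label{E:cacc}
\int_{\{x\in B_d\}}\tau^2\le C\ell^2d^{m-2}.
\end{equation}
Taking $d=h/100$ proves the first estimate.

For the second, take $d=\lambda^{1-\gamma_1/4}$, which is much smaller than $h$. In the strip $\{x_m\le100d\}$ we can use \eqref{E:cacc} with $\ell=C\lambda d$. So the strip contributes at most $C\lambda^2d$.

Cover the rest of $\spt T\cap\bC_{1-h}$ by balls $\bB_d(z_i)$ centered on $M$, whose dilates $\bB_{10d}(z_i)$ have bounded overlap. Put $e_i=d^{-m}\int_{\bB_{10d}(z_i)}\tau^2$. By \eqref{E:cacc} with $\ell=C\lambda$, we have $e_i\le C\lambda^{\gamma_1/2}$. In $\bB_{10d}(z_i)$, the tangent planes of $M$ differ from $T_{z_i}M$ by $O(d)$, and $T$ lies within $C(\lambda+d^2)\ll d$ of that plane. Theorem \ref{T:strong} therefore applies over $T_{z_i}M$, with $E\le C(e_i+d^2)$, and gives
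\[\int_{\bB_d(z_i)}\tau^3\le Cd^m\big(\lambda^{\gamma_1^2/2}e_i+d^{2+2\gamma_1}\big).\]
Sum over $i$, using $\sum_id^me_i\lesssim\lambda^2$ and $d^{2+2\gamma_1}\le\lambda^{2+\gamma_1}$.
\end{proof}

\subsection{Fitting a reference surface to the barycenter}
The area of a graph is $\int F(x,\varphi,D\varphi)\,dx$, where $F(x,y,\mathsf P)$ is $C^{2,\kappa}$ in $(x,y)$ and smooth in $\mathsf P$. Let $\cE\varphi=\dv F_{\mathsf P}-F_y$ be the minimal surface operator, and let $L$ be its linearization at an admissible $\varphi$. Then $L$ is formally self-adjoint, and its coefficients are $C\eta_0$-close in $C^{0,\kappa}$ to those of the Laplacian. Fix a smooth bounded domain in $\R^m_+$ containing the half-ball of radius $3$. The inverse $G$ of $L$ on this domain, with zero boundary values, maps
\[C^{0,\kappa/2}\to C^{2,\kappa/2},\qquad L^\infty\to C^1,\qquad W^{-1,2}\to W^{1,2}_0,\]
with norms at most $C$.

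Put $\cN(w)=\cE(\varphi+w)-\cE\varphi-Lw$. For $w,\hat w$ small in the norm $\|\cdot\|$ of $C^{2,\kappa/2}$,
\begin{equation}\label{E:nonlin}
\|\cN(w)-\cN(\hat w)\|_{C^{0,\kappa/2}}\le C(\|w\|+\|\hat w\|)^{\kappa/2}\|w-\hat w\|.
\end{equation}
Indeed, the least regular coefficients of the linearization at $\varphi+w$ are bounded in $C^{0,\kappa}$ and differ from those of $L$ by $O(\|w\|^\kappa)$, so we may interpolate.

\begin{proposition}[Fitting]\label{P:fit}
Under Assumption \ref{A:ref}, suppose that $\|D\varphi\|_\infty$ and $\eta$ are at most $\eta_0/2$. Then there is a reference surface $\varphi'$ at radius $1-h$ with
\begin{gather*}
\|\varphi'-\bb\|_{L^1(U_{1-h})}\lesssim\lambda^{1+\gamma},\\
\|\varphi'-\varphi\|_{C^2(\R^m)}\lesssim\|\varphi-\bb\|_{L^1(U_1)}+\lambda^{1+\gamma},\qquad\|\varphi'-\varphi\|_{C^3(\R^m)}\lesssim\lambda^\gamma.
\end{gather*}
\end{proposition}

\begin{proof}
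Put $U^i=U_{1-ih/10}$ and $\bar v=\bb-\varphi$. Let $\chi_i$ be a cutoff equal to $1$ on $U^{i+1}$ and supported in $U^i$, with derivatives $\lesssim1$.

\emph{Step 1: $\bar v$ almost solves the linear equation.} Let $\zeta\in C^2$ be supported in $U^1$ and vanish on $\{x_m=0\}$. Vary $T$ by $y\mapsto y+t\zeta(x)$. In the coordinates $(x,v)$, the first variation integrand is bounded by $C\|\zeta\|_{C^1}$. When the tangent plane $\xi$ is the graph of a small matrix $B$, the integrand is $dx(\xi)(F_{\mathsf P}:D\zeta+F_y\cdot\zeta)$, evaluated at $(x,\varphi+v,D\varphi+B)$. Expand it to first order in $(v,B)$.

The term of order zero integrates to zero, because $\cE\varphi=0$. We have $dx(\xi)B^a_j=(dv^a\wedge i_{\partial_j}dx)(\xi)$, and $v=0$ on $\Gamma$. By Stokes' theorem, the linear terms therefore integrate to $-Q\int\bar v\cdot L\zeta\,dx$. For every $\xi$, the remainder is at most $C\|\zeta\|_{C^1}(|v|+\tau)^{1+\kappa}$. Proposition \ref{P:tilt} gives
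\begin{equation}\label{E:weak}
\Big|\int\bar v\cdot L\zeta\,dx\Big|\lesssim\lambda^{1+\kappa}\|\zeta\|_{C^1}.
\end{equation}

\emph{Step 2: an exact linear solution.} Choose a bounded $\hat v$ with $\|\hat v-\bar v\|_{L^1(U^1)}\le\lambda^2$. The commutator $[L,\chi_1]$ has order one, so we can define $w=-G([L,\chi_1]^*\hat v)\in W_0^{1,2}$. Then $Lw=0$ in $U^2$. For smooth $g$ supported in $U^2$,
\[\int(\bar v-w)\cdot g\,dx=\int\bar v\cdot L(\chi_1Gg)\,dx-\int(\bar v-\hat v)\cdot[L,\chi_1]Gg\,dx.\]
By \eqref{E:weak}, the right side is $\lesssim\lambda^{1+\kappa}\|g\|_\infty$. Hence $\|\bar v-w\|_{L^1(U^2)}\lesssim\lambda^{1+\kappa}$. Schauder estimates on balls and half-balls of radius $h/100$ give
\[\|w\|_{C^{2,\kappa}(U^3)}\lesssim\|\bar v\|_{L^1(U_1)}+\lambda^{1+\kappa}\lesssim\lambda.\]

\emph{Step 3: the nonlinear correction.} By \eqref{E:nonlin}, the contraction principle solves $e=-G(\chi_3\cN(w+e))$ with $\|e\|_{C^{2,\kappa/2}}\lesssim\lambda^{1+\kappa/2}$. Then $\cE(\varphi+w+e)=0$ in $U^4$. Schauder estimates bound both $\varphi$ and $\varphi+w+e$ in $C^{3,\kappa}(U^5)$ by $h^{-C}$. Interpolating with the $C^2$ bound gives $\|w+e\|_{C^3(U^5)}\lesssim\lambda^{\kappa/2}$. Set $\varphi'=\varphi+\chi_5(w+e)$, where the last term is extended across $\{x_m=0\}$ by a $C^3$ reflection.
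\end{proof}

\begin{lemma}\label{L:compare}
\begin{enumerate}[\upshape (i)]
\item Let $\varphi,\psi$ be admissible at radius $1$, and minimal over a relatively open set $U\subset\R^m_+$. On the points at distance at least $h$ from $\R^m_+\setminus U$,
\[\|\varphi-\psi\|_{C^2}\lesssim\|\varphi-\bb\|_{L^1(U)}+\|\psi-\bb\|_{L^1(U)}.\]
\item For each flat $p$ near $o$ there is $\alpha\in(0,1)$ with the following property. For every small $r$ there is a reference surface $\varphi^*_r$ at radius $r$ with $\|D\varphi^*_r\|_\infty\le\eta_0/5$ and $\lambda(\varphi_r^*,r)+\eta(\varphi_r^*,r)\le r^\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The difference vanishes on $\{x_m=0\}$ and solves a linear system with $C^{0,\kappa}$ coefficients close to those of the Laplacian. Apply Schauder estimates.

(ii) At radius $r$ we have $\|\cE\ell_p\|_{C^{0,\kappa}}\le Cr$. Linearize at $\ell_p$, and solve $e=-G(\cE\ell_p+\cN(e))$ with $\|e\|_{C^{2,\kappa/2}}\le Cr$. As in Step 3 above, $\|e\|_{C^3}\le Cr^{\kappa/2}$ on the half-ball of radius $2$. Cut off and extend $e$, add it to $\ell_p$, and use Corollary \ref{C:wedge}(ii).
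\end{proof}

\section{The frequency function at one-sided flat points}\label{S:freq}

\subsection{Definition and almost monotonicity}
On $M$, put $\mu=|\nabla f|^2/(2f)$ and $Y=\nabla f/\mu$. From $\nabla^2f=\Id+O(\eta\rho)$ we get $\mu=1+O(\eta\rho)$ and $\nabla\mu=(\nabla^2f-\mu)\nabla f/f=O(\eta)$. Consequently
\begin{equation}\label{E:Y}
\nabla Y=\Id+O(\eta),\qquad Y\rho=\rho,\qquad Y\text{ is tangent to $\Gamma$ along $\Gamma$}.
\end{equation}
With $\rho$ evaluated at $\bp(z)$, define the scale invariant quantities
\begin{gather*}
H(r)=r^{-m-2}\int_{\{\rho<r\}}\mu|u|^2\,\omega(\vec T),\qquad D(r)=r^{-m-2}\int(r^2-\rho^2)_+\tau^2,\\
I(r)=\frac{D(r)}{2H(r)},\qquad W(r)=\frac{r^{-m-2}}{H(r)}\int_{\{\rho<r\}}\mu\,|ZY-I(r)u|^2.
\end{gather*}
This is Almgren's frequency, with weights of the kind used in \cite{GL,Ku}. The function $D$ is Lipschitz. The factor $\omega(\vec T)$ makes $H$ absolutely continuous, by the area formula for $\bp$.

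\begin{proposition}[Almost monotonicity]\label{P:mono}
Under Assumption \ref{A:ref}, for a.e.\ $r\in[\frac1{100},1-h]$ with $H(r)\ge\lambda^{2+\gamma/10}$,
\begin{gather}
\big|r(\log H)'-2(I-1)\big|\le C\eta+\lambda^{\gamma/2},\label{E:H}\\
r\big(\log(1+I)\big)'\ge\frac W{1+I}-C\eta-\lambda^{\gamma/2}.\label{E:I}
\end{gather}
\end{proposition}

\begin{proof}
Put $\mathsf H=r^{m+2}H$, $\mathsf D=r^{m+2}D$, and
\[\mathsf E=\int_{\{\rho<r\}}\mu\langle u,ZY\rangle,\qquad\mathsf G=\int_{\{\rho<r\}}\mu|ZY|^2.\]
Write $a\simeq b$ if $|a-b|\lesssim\lambda^{2+\gamma}$. By Proposition \ref{P:tilt}, the integral of any cubic monomial in $|u|$ and $\tau$ is $\simeq0$. In particular
\begin{equation}\label{E:unsigned}
\mathsf H\simeq\int_{\{\rho<r\}}\mu|u|^2.
\end{equation}
Let $\phi=(r^2-\rho^2)_+$, so that $\nabla\phi=-2\mu Y$ on $\{\rho<r\}$. For a.e.\ $r$, approximation allows this Lipschitz cutoff in \eqref{E:var}.

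\emph{Outer variation.} We have $\cD_S(\phi u)=\phi\,\cD_Su+\langle u,Z(\Id-A_u)^{-1}\nabla\phi\rangle$. Lemma \ref{L:point}(a) gives
\begin{equation}\label{E:outer}
\mathsf D\simeq2\mathsf E+O(\eta\mathsf H).
\end{equation}

\emph{Inner variation.} Use Lemma \ref{L:point}(c) with $V=\phi Y$. The left side integrates to zero: this follows from \eqref{E:var} and from $\int\omega(\vec T)\dv_MV=Q\int_{M^+}\dv_MV\,d\cH^m=0$. On $\{\rho<r\}$, \eqref{E:Y} gives
\[\nabla V=\phi(\Id+O(\eta))-2\mu Y\otimes Y,\qquad\dv_MV=(m+O(\eta))\phi-2\rho^2.\]
Thus $\frac{m-2}2\mathsf D-\int_{\{\rho<r\}}\rho^2\tau^2+2\mathsf G\simeq O(\eta(\mathsf D+\mathsf H))$. Since $r\mathsf D'=2\mathsf D+2\int_{\{\rho<r\}}\rho^2\tau^2$,
\begin{equation}\label{E:inner}
r\mathsf D'\simeq m\mathsf D+4\mathsf G+O(\eta(\mathsf D+\mathsf H)).
\end{equation}

\emph{Stokes' theorem.} Let $V=\chi(\rho)\nabla f$. The form $|u|^2\,\bp^*(i_V\mathrm{vol}_M)$ vanishes on $\Gamma$, so $T$ annihilates its differential. On $\vec S$, that differential equals
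\[|u|^2\,\omega(\vec S)\dv_MV+2\langle u,ZV\rangle+O\big(|V||u|\tau(\tau+|u|)\big).\]
Here $\dv_MV=(m+O(\eta))\chi+\mu\rho\chi'$. Letting $\chi$ tend to the indicator of $[0,r)$ gives
\begin{equation}\label{E:stokes}
r\mathsf H'\simeq m\mathsf H+2\mathsf E+O(\eta\mathsf H).
\end{equation}

Now put $\varepsilon=h^{-C}\lambda^{9\gamma/10}$, which bounds the errors in $\simeq$ divided by $\mathsf H$. By \eqref{E:outer}, $\mathsf E/\mathsf H=I+O(\eta+\varepsilon)$, and \eqref{E:stokes} gives \eqref{E:H}. Next, \eqref{E:inner} and \eqref{E:stokes} give
\[rI'=\frac{2\mathsf G-2I\mathsf E}{\mathsf H}+O\big((1+I)(\eta+\varepsilon)\big)=2W+O\big((1+I)(\eta+\varepsilon)+I^2\varepsilon\big),\]
where we expanded the square in $W$ and used \eqref{E:unsigned}. Since $I\lesssim\lambda^{-\gamma/10}$, this proves \eqref{E:I}.
\end{proof}

It is essential that the terms $C\eta$ in Proposition \ref{P:mono} carry no power of $1/h$. All other errors may carry one.

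\subsection{Uniform bounds at all small scales}
The next proposition contains the unique continuation property of $T$. It is the only result of this section that is used later.

\begin{proposition}\label{P:scales}
Let $p$ be a flat singular point near $o$. There are $K\ge1$ and $I_p>1$ with the following property. For each integer $k\ge K$ there are a reference surface $\varphi$ at radius $r=2^{-k}$, and numbers $\lambda_k>0$, $I_k\in[0,K]$ and $a_k\ge0$, such that after rescaling:
\begin{enumerate}[\upshape (i)]
\item $\lambda(\varphi,r)\le\lambda_k$ and $\lambda_k+\eta\le Kr^{1/K}$;
\item $\int_{\bB_{1/8}}|u|^2\ge\lambda_k^2/K$;
\item $\|\varphi-\bb\|_{L^1(U_1)}\le Kr^{1/K}\lambda_k$;
\item $\int_{\bB_{1/2}}|Zz-I_ku|^2\le a_k\lambda_k^2$;
\item $\sum_ka_k\le K$ and $I_k\to I_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
We choose a large constant $C_3$, then a small exponent $\delta$, then a small radius $r_0$. The constants $C$, $C_2$ and $C_4$ below do not depend on these choices.

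\emph{Step 1: finding a first scale.} Let $\psi_0=\varphi^*_{r_0}$ be given by Lemma \ref{L:compare}(ii), and put
\[\varepsilon_i=2^{-i}r_0^\alpha,\qquad t_i=\varepsilon_i^\delta,\qquad r_{i+1}=(1-t_i)^4r_i.\]
Then $\inf r_i\ge r_0/2$. Suppose $\psi_i$ is a reference surface at radius $r_i$ with opening at most $\varepsilon_i$. Proposition \ref{P:fit}, with $h=t_i$ and $\lambda=\varepsilon_i$, gives $\psi_{i+1}$. If $\lambda(\psi_{i+1},r_{i+1})\le\varepsilon_{i+1}$, we continue, and otherwise we stop. The increments are at most $\varepsilon_i^{\gamma/2}$ in $C^3$. So the slopes stay below $\eta_0/4$, and $\eta$ stays as small as we wish.

If we never stopped, the $\psi_i$ would converge to a reference surface with opening zero. Then $T=Q\cur{M^+}$ near $p$, and $p$ would be regular. So we stop at some $i$. Write $\varepsilon=\varepsilon_i$, $t=t_i$ and $\varphi_0=\psi_{i+1}$. Then
\[\tfrac\varepsilon2<\lambda\big(\varphi_0,(1-t)^4r_i\big)\le\lambda\big(\varphi_0,(1-t)r_i\big)\le t^{-C}\varepsilon,\qquad\|\varphi_0-\bb\|_{L^1}\le t^{-C}\varepsilon^{1+\gamma},\]
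where the norm is taken at radius $(1-t)r_i$. For radii between $(1-t)^3r_i$ and $(1-t)^2r_i$, Lemma \ref{L:height} and \eqref{E:unsigned} give $H\ge t^C\varepsilon^2$, and Proposition \ref{P:tilt} gives $D\le t^{-C}\varepsilon^2$. Thus $1+I\le t^{-C_2}$ at these radii, for some $C_2\ge1$. Fix from now on
\[h=t^{C_2}/2,\qquad s=1-h,\qquad R_j=s^{2j}(1-t)^2r_i.\]

Call a reference surface $\varphi_j$ at radius $R_j$ \emph{good} if $\hat\lambda_j:=\lambda(\varphi_j,R_j)$ lies in $(0,h^{C_0}]$ and
\begin{equation}\label{E:good}
H_j(sR_j)\ge\hat\lambda_j^{2+\gamma/20},\qquad\|\varphi_j-\bb\|_{L^1(U_{R_j})}\le\hat\lambda_j^{1+\gamma/2},\qquad1+I_j(sR_j)\le\frac1h.
\end{equation}
Here $H_j,D_j,I_j(\cdot),W_j$ refer to $\varphi_j$. Since $t=\varepsilon^\delta$, a small $\delta$ makes $\varphi_0$ good, with $\hat\lambda_0\le h^{C_3}$ and $1+I_0(sR_0)\le1/(2h)$.

\emph{Step 2: propagation.} Suppose $\varphi_0,\dots,\varphi_j$ are good. The interval $[s^3R_j,sR_j]$ has logarithmic length at most $3h$. Proposition \ref{P:mono} and a continuity argument show that, on this interval, $1+I_j\le2/h$ and $H_j$ stays within a factor $C$ of $H_j(sR_j)$.

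Let $\varphi_{j+1}$ be given by Proposition \ref{P:fit} at radius $R_j$. It is a reference surface at radius $sR_j$, and by \eqref{E:good},
\[d_j:=\|\varphi_{j+1}-\varphi_j\|_{C^2}\lesssim\hat\lambda_j^{1+\gamma/2}.\]
Replacing $\varphi_j$ by $\varphi_{j+1}$ changes $\bp$, $u$, $\tau$, $\mu$ and $\omega(\vec T)$ by $O(d_j)$ on $\spt T$. By Lemma \ref{L:point}(b) and Proposition \ref{P:tilt}, a shell of width $Cd_j$ has mass $\lesssim d_j+\hat\lambda_j^2$. So at the radius $s^3R_j=sR_{j+1}$, both $H$ and $D$ change by $\lesssim\hat\lambda_j^{2+\gamma/2}$. At that radius, therefore,
\begin{equation}\label{E:jump}
|\log H_{j+1}-\log H_j|+|I_{j+1}-I_j|\le\hat\lambda_j^{\gamma/4}.
\end{equation}
Lemma \ref{L:height}, applied to $\varphi_j$ between $sR_j$ and $R_{j+1}$, now gives
\begin{equation}\label{E:doubling}
\hat\lambda_{j+1}^2\lesssim H_j(sR_j)+d_j^2\le CH_{j+1}(sR_{j+1}).
\end{equation}
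Also $C\hat\lambda_{j+1}^2\ge H_{j+1}(sR_{j+1})\ge\hat\lambda_j^{2+\gamma/20}/C$. Recall that $\|\varphi_{j+1}-\bb\|_{L^1}\lesssim\hat\lambda_j^{1+\gamma}$. Hence the first two conditions in \eqref{E:good} hold for $j+1$, once we know that $\hat\lambda_{j+1}\le h^{C_0}$.

To bound $\hat\lambda_{j+1}$, put $\theta_j=\min(\hat\lambda_0,R_j^\alpha)$. One of $\varphi_0$ and $\varphi^*_{R_j}$ is a reference surface at radius $R_j$ with opening at most $\theta_j$. Compare it with $\varphi_{j+1}$, using Lemma \ref{L:compare}(i) and \eqref{E:bary}. This gives $\hat\lambda_{j+1}\lesssim\theta_j+\hat\lambda_j^{1+\gamma}$. Since $\theta_j\le2\theta_{j+1}$ and $\hat\lambda_0\lesssim\theta_0$, induction yields
\begin{equation}\label{E:decay}
\hat\lambda_j\le h^{-C_4}\theta_j\qquad\text{at every step}.
\end{equation}
For $C_3$ large and $r_0$ small, \eqref{E:decay} implies $\hat\lambda_{j+1}\le h^{C_0}$ and
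\[\sum_j\hat\lambda_j^{\gamma/4}\le h^{-C_4}\hat\lambda_0^{\gamma/8}\sum_jR_j^{\alpha\gamma/8}\le h.\]
The numbers $\hat\eta_j=\eta(\varphi_j,R_j)$ satisfy $\hat\eta_{j+1}\le s^2\hat\eta_j+\hat\lambda_j^{\gamma/2}$. So both $\sup\hat\eta_j$ and $h\sum\hat\eta_j$ are at most $\hat\eta_0+h$, and $\hat\eta_j$ decays like a power of $R_j$. The slopes stay below $\eta_0/2$.

On $(s^3R_j,sR_j]$, write $H,I,W$ for $H_j,I_j,W_j$. These intervals are adjacent. Add \eqref{E:I} over the intervals and \eqref{E:jump} over the junctions. For $r'<r$ we get
\begin{equation}\label{E:global}
\log(1+I(r'))+\int_{r'}^r\frac W{1+I}\frac{d\varrho}\varrho\le\log(1+I(r))+C\sum_{j:\,R_{j+2}\le r}\big(h\hat\eta_j+\hat\lambda_j^{\gamma/4}\big).
\end{equation}
The last term is at most $\log2$. Taking $r=sR_0$ gives the third condition in \eqref{E:good} for $j+1$. Hence every $\varphi_j$ is good.

\emph{Step 3: conclusion.} From now on constants may depend on $p$ and $h$. By \eqref{E:global}, $I(r)$ has a limit $I_p$ as $r\to0$, and $\int_0^{sR_0}W\,d\varrho/\varrho<\infty$. By \eqref{E:H} and \eqref{E:jump}, $\log H(r)/\log r\to2(I_p-1)$. By \eqref{E:decay}, $H(r)=O(r^{2\alpha})$. Thus $I_p\ge1+\alpha$.

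Given a small $r=2^{-k}$, choose $\varrho_k\in[2r,4r]$ with $W(\varrho_k)\le2\int_{2r}^{4r}W\,d\varrho/\varrho$. Let $\varphi=\varphi_j$ be the surface in use at $\varrho_k$, so that $R_j\le6r$. Put $\lambda_k=\hat\lambda_j$ and $I_k=I(\varrho_k)$. Properties (i) and (iii) follow from \eqref{E:decay}, \eqref{E:good} and the decay of $\hat\eta_j$.

For large $j$, start from \eqref{E:doubling} and apply Proposition \ref{P:mono} to $\varphi_j$ on the whole of $[R_j/100,sR_j]$. The same continuity argument gives $H_j(r/10)\ge c\hat\lambda_j^2$ with $c>0$ independent of $j$. With \eqref{E:unsigned}, this is (ii). Finally, $Y=z+O(\eta+\lambda_k)$ on $\spt T$, and $\int_{\bB_{1/2}}|Z|^2\le C\lambda_k^2$. So (iv) and (v) hold with $a_k=C(W(\varrho_k)+(\eta+\lambda_k)^2)$.
\end{proof}

\section{Rectifiability of the set of flat singular points}\label{S:rect}

\subsection{Blow-up and a lower bound for tangential derivatives}

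\begin{proposition}\label{P:spine}
Let $p$ be as in Proposition \ref{P:scales}. Then $m\ge3$. After increasing $K$, for every $k\ge K$ there is an $(m-3)$-dimensional subspace $V_k\subset T_p\Gamma$ such that
\[\mathcal Q_k(e,t):=\lambda_k^{-2}\int_{\bB_{1/4}}|Ze-tu|^2\ge\frac1K\dist(e,V_k)^2\qquad\text{for all }(e,t)\in T_p\Gamma\times\R.\]
\end{proposition}

\begin{proof}
We show that there is no subsequence with $(m-2)$-dimensional subspaces $\mathcal V_k\subset T_p\Gamma\times\R$ on whose unit balls $\mathcal Q_k$ tends to zero uniformly. For $m=2$ such subspaces trivially exist, so this excludes $m=2$. For $m\ge3$, it shows that the $(m-2)$-th smallest eigenvalue of $\mathcal Q_k$ is bounded below for large $k$. We then take for $V_k$ a subspace containing the projection to $T_p\Gamma$ of the first $m-3$ eigenvectors.

Suppose that such a subsequence exists. Precompose $\Xi(x,\varphi(x)+v)$ with a triangular linear map, chosen so that the differential at the origin becomes an isometry $\iota_k$. This gives a $\theta_k$-chart with $\theta_k\to0$. In it, $u=\iota_kv+O(\theta_k|v|)$, and $|v|\le C\lambda_kx_m$ on $\spt\tilde T_k$. Let $\nu_k$ be the image of $\|\tilde T_k\|$ under $(x,v)\mapsto(x,v/\lambda_k)$. We may assume that $\nu_k\rightharpoonup\nu$ over $B_{1/3}$, and that $\iota_k$ and $\mathcal V_k$ converge. The excess of $\tilde T_k$ is $O(\lambda_k^2)$, so $\nu$ projects to $Q$ times Lebesgue measure on the half-ball.

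\emph{Step 1: $\nu$ is the graph of a local Dir-minimizer.} We use a penalization, as in the selection principle of \cite{CL}. Take a closed ball $B$ inside the open half-ball, such that the parts of the $\tilde T_k$ over $B$ are integral currents. In this step $\tilde T_k$ denotes that part. Let $\Omega_k=\theta_k^{1/2}\lambda_k$. Minimize
\[\bM(\tilde T_k+\partial R)+\Omega_k\bM(R)\]
among integral $R$ supported in the convex set $B\times\{|v|\le C\lambda_k\}$. Let $R_k$ be a minimizer, and put $S_k=\tilde T_k+\partial R_k$. Projecting competitors onto the convex set shows that $S_k$ is $\Omega_k$-minimal. Comparison with $R=0$ and Lemma \ref{L:almost} give
\[\be_{S_k}(B)+\Omega_k\bM(R_k)\le\be_{\tilde T_k}(B)\le(1+C\theta_k)\be_{S_k}(B)+C\theta_k\lambda_k^2.\]
Hence $\be_{S_k}(B)\le C\lambda_k^2$ and $\bM(R_k)=o(\lambda_k)$. The latter implies $(S_k-\tilde T_k)(\psi(x,v/\lambda_k)\,dx)\to0$ for $\psi\in C_c^1$.

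By Theorem \ref{T:harm}, $\nu=\sum_i\delta_{(x,w_i(x))}\,dx$, where $w$ is Dir-minimizing near each point of the open half-ball, and $|w_i|\le Cx_m$. Proposition \ref{P:scales}(ii) shows that $w$ does not vanish identically over $B_{1/5}$. Proposition \ref{P:scales}(iii) gives $\sum_iw_i=0$, since the triangular change of variables acts linearly on $v$ and on $x$ up to $O(|v|)$.

\emph{Step 2: equations for $w$.} Let $V$ be a constant field or $V(x)=x$. Suppose that $\int_{\bB_{1/4}}|Z\iota_kV-t_ku|^2=o(\lambda_k^2)$, with $t_k\to t$. For $\psi\in C_c^1$ supported over the open half-ball of radius $1/5$, we have $\tilde T_k\big(d[\psi(x,v/\lambda_k)\,i_Vdx]\big)=0$. On the tangent planes of $\tilde T_k$,
\[\iota_k(dv\wedge i_Vdx)=Z\iota_kV+O\big(\tau^2+\theta_k(\tau+|v|)\big),\]
and the error is $o(\lambda_k)$ in $L^1$. In the limit,
\[\int\sum_i\big[\dv_x(\psi V)+t\,w_i\cdot\partial_v\psi\big](x,w_i(x))\,dx=0.\]
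Take $\psi$ supported near one sheet at a regular point of $w$, and integrate by parts. This gives $\partial_Vw_i=tw_i$ on the regular set.

By Proposition \ref{P:scales}(iv) and (v), we obtain $x\cdot Dw_i=I_pw_i$. We also obtain $\partial_ew_i=tw_i$ for every $(e,t)$ in an $(m-2)$-dimensional subspace of $\R^{m-1}\times\R$. The commutator of $\partial_e$ and $x\cdot D$ is $\partial_e$, so these equations force $\partial_ew_i=0$, and then $t=0$. Thus, on the half-ball of radius $1/5$, $w$ is $I_p$-homogeneous and invariant along an $(m-2)$-dimensional subspace of $\R^{m-1}$.

\emph{Step 3: the contradiction.} This is the two-dimensional argument behind the classification in \cite{DNS}. The interior singular set of $w$ is invariant under dilations and under $m-2$ translations. By Theorem \ref{T:dir}, it must be empty. So $w$ splits into harmonic functions of two variables that vanish on $\{x_m=0\}$. In polar coordinates, $w_i=c_i\varrho^{I_p}\sin(I_p\vartheta)$ for $0<\vartheta<\pi$. Since $I_p>1$, all the $w_i$ vanish on the interior ray $\vartheta=\pi/I_p$. Its points are regular, so all the $w_i$ coincide. Their sum is zero, so $w$ vanishes, contrary to Step 1.
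\end{proof}

\subsection{Comparing two singular points}
Let $E_K$ be the set of flat singular points near $o$ for which Propositions \ref{P:scales} and \ref{P:spine} hold with the integer constant $K$. Every flat singular point near $o$ lies in some $E_K$. For $p\in E_K$, fix a choice of the data, and write $a_k(p)$ and $V_k(p)$. After enlarging $K$ in the bound on $\sum_ka_k$, we may assume that $a_k(p)\ge2^{-2k/K}$.

\begin{lemma}\label{L:two}
There is a constant $C_K$ such that, if $k\ge C_K$ and $p,q\in E_K$ satisfy $|p-q|<2^{-k-4}$, then
\begin{equation}\label{E:two}
\dist\big(q-p,V_k(p)\big)^2\le C_K4^{-k}\big(a_k(p)+a_k(q)\big).
\end{equation}
\end{lemma}

\begin{proof}
Rescale at $p$ by $r=2^{-k}$, and mark the data of $q$ with primes. Both reference surfaces are close to the same barycenter. By Lemma \ref{L:compare}(i) and Proposition \ref{P:scales}(iii),
\[|u-u'|+|Z-Z'|\le C_Kr^{1/K}(\lambda_k+\lambda_k')\qquad\text{on }\spt T\cap\bB_{1/4}.\]
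Since $\bB_{1/8}(q)\subset\bB_{1/4}$, Proposition \ref{P:scales}(ii) at $q$ then gives $\lambda_k'\le C_K\lambda_k$ for large $k$. Since $\bB_{1/4}\subset\bB_{1/2}(q)$, Proposition \ref{P:scales}(iv) at $q$ gives
\[\int_{\bB_{1/4}}|Z(z-q)-I_k'u|^2\le C_Ka_k(q)\lambda_k^2.\]
Subtract this from the corresponding estimate at $p$. The rescaled point $q$ is within $Cr$ of its projection $e$ to $T_p\Gamma$, so
\[\mathcal Q_k(e,I_k-I_k')\le C_K\big(a_k(p)+a_k(q)\big).\]
Now apply Proposition \ref{P:spine}, which holds whatever the value of $I_k-I_k'$.
\end{proof}

\subsection{Countability and rectifiability}

\begin{proof}[Proof of Proposition \ref{P:flat}]
If $m=2$, Proposition \ref{P:spine} shows that there is no flat singular point. Otherwise it suffices to treat each $E_K$.

Let $m=3$, so that $V_k(p)=\{0\}$. By \eqref{E:two}, there is $c_K>0$ such that $a_k(p)+a_k(q)\ge c_K$ whenever $2^{-k-5}\le|p-q|<2^{-k-4}$ and $k\geq C_K$. So for each $l$, the set of $p\in E_K$ with $a_k(p)<c_K/2$ for all $k\ge l$ is discrete. These sets cover $E_K$, which is therefore countable.

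Let $m\ge4$ and $d=m-3$. We first make the data measurable. Take the closure of the set of triples $(p,(a_k(p))_k,(V_k(p))_k)$, $p\in E_K$, in the product topology. It is a compact metrizable space, on which \eqref{E:two} and the bound $\sum_ka_k\le C_K$ still hold. Its projection onto $\overline{E_K}$ has a Borel right inverse. So we may assume that $a_k$ and $V_k$ are Borel functions on $\overline{E_K}$ with these properties.

By Theorem \ref{T:rect}(ii), it suffices to consider a closed subset of $\overline{E_K}$ with finite $\cH^d$ measure. By the upper density theorem, it is covered up to a null set by countably many Borel sets $F$, for each of which the restriction $\nu$ of $\cH^d$ to $F$ satisfies $\nu(\bB_r(z))\le C_Fr^d$ for all $z$ and $r$. Put $r_k=2^{-k-4}$ and use the plane $p+V_k(p)$. Then \eqref{E:two} and Fubini's theorem give
\[\int\beta_\nu(p,r_k)^2\,d\nu(p)\le\frac{C_K}{r_k^{d}}\iint_{\{|p-q|<r_k\}}\big(a_k(p)+a_k(q)\big)\,d\nu(q)\,d\nu(p)\le2C_KC_F\int a_k\,d\nu.\]
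The right side is summable in $k$. Since $\beta_\nu(p,r)\le C\beta_\nu(p,r_k)$ for $r_k/2\le r\le r_k$, we conclude that $\int_0^1\beta_\nu(p,r)^2\,dr/r<\infty$ for $\nu$-a.e.\ $p$. By Theorem \ref{T:rect}(i), $F$ is $\cH^{m-3}$-rectifiable.
\end{proof}

\end{document}
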